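\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tri}{\vartriangleright}
\newcommand{\im}{\operatorname{Im}}

\title{Decomposition tables for two--one randomizations\\ from an orthonormal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brien and Bailey obtained the orthogonal decomposition of the data space, and the efficiency factors, for a structure-balanced experiment with unrandomized-inclusive randomizations. We prove their theorem from the definitions, using one family of mutually orthogonal vectors: the projections of an orthonormal treatment basis onto the sources already present. Adding these vectors gives the efficiency factors. Normalizing them and extending to a basis gives the decomposition. The same construction yields their two theorems on independent and coincident randomizations, and applies to any number of tiers.
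\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62J10; secondary 62K99.

\noindent\emph{Key words and phrases.} Analysis of variance, decomposition table, efficiency factor, multitiered experiment, orthonormal basis, structure balance.

\section{Introduction}\label{s:intro}

This paper gives a short, self-contained proof of the main theorem of Brien and Bailey \cite{BB10}, their Theorem~2.1. That theorem describes how the data space splits when two sets of objects, $\Upsilon$ and $\Gamma$, are randomized in turn to a set $\Omega$ of observational units, the second randomization making use of the result of the first. Such randomizations are called unrandomized-inclusive in \cite{BB06}.

We keep the notation of \cite{BB09,BB10}. The data space is $V_\Omega=\mathbb{R}^\Omega$, with inner product $\langle u,v\rangle=u'v$. The two allocations make $V_\Upsilon$ and $V_\Gamma$ subspaces of $V_\Omega$. A \emph{projector} is a symmetric idempotent $\Omega\times\Omega$ matrix. A \emph{structure}, or orthogonal decomposition, on a subspace is a set of nonzero, mutually orthogonal projectors whose sum is the projector onto that subspace. Throughout, $\cP$, $\cQ$ and $\cR$ are structures on $V_\Omega$, $V_\Upsilon$ and $V_\Gamma$, and $\bI_\cQ$ and $\bI_\cR$ are the sums of the last two.

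Say that $\cR$ is \emph{balanced for} a projector $\bB$ if there are scalars $\lambda_{\bB\bR}$, the \emph{efficiency factors}, such that
\begin{equation}\label{eq:bal}
\bR\bB\bR=\lambda_{\bB\bR}\bR
\quad\text{and}\quad
\bR_1\bB\bR_2=\zero
\qquad(\bR,\bR_1,\bR_2\in\cR,\ \bR_1\ne\bR_2).
\end{equation}
If this holds for every $\bB$ in a structure $\cB$ on $V_\Omega$, then $\cR$ is \emph{structure balanced in relation to} $\cB$. In that case put
\begin{equation}\label{eq:pieces}
\bB\tri\bR=\lambda_{\bB\bR}^{-1}\bB\bR\bB\quad(\lambda_{\bB\bR}\ne0),
\qquad
\bB\vdash\cR=\bB-{\sum_{\bR\in\cR}}'\,\bB\tri\bR,
\end{equation}
where a primed sum omits the terms that are not defined. We call these matrices the \emph{pieces} of $\bB$. The set of nonzero pieces of members of $\cB$ is written $\cB\tri\cR$. Zero matrices are to be ignored in any list of pieces, and their efficiency factors are zero. For the moment \eqref{eq:pieces} is only a pair of formulas: that the pieces form a structure is part of what we prove.

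Condition \eqref{eq:bal} is a form of Nelder's general balance \cite{N65}, and its first half is the first-order balance of James and Wilkinson \cite{JW71}. Drawing on those papers, Brien and Bailey \cite[Section~4]{BB09} established the decomposition for a single randomization. Their later papers \cite{BB10,BB16} take that result as known. In particular, the proof of Theorem~2.1 in \cite{BB10} relies on it for both randomizations.

We work with vectors instead of products of matrices. The device is classical. Orthonormal vectors whose projections stay orthogonal are the principal vectors of a pair of subspaces (see \cite{BG73}). In experimental design they appear in the canonical decomposition of \cite{JW71}, as the basic contrasts of Pearce, Cali\'nski and Marshall \cite{PCM74}, and in the account of general balance by Houtman and Speed \cite{HS83}. The geometric meaning of \eqref{eq:bal} is also pointed out in \cite[Section~4]{BB09}. Our contribution is to show that this device alone proves all three theorems of \cite{BB10}. No result from these references is assumed.

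Section~\ref{s:uincl} contains the whole proof of the main theorem, followed by an example. Sections~\ref{s:coin} and~\ref{s:four} apply the construction to other randomizations. Section~\ref{s:disc} compares the argument with the original one.

\section{Unrandomized-inclusive randomizations}\label{s:uincl}

Choose an orthonormal basis $E_\bR$ of $\im\bR$ for each $\bR$ in $\cR$, and let $E$ be the union of these bases. For a projector $\bB$, and for $u\in E_{\bR_1}$ and $v\in E_{\bR_2}$, the inner products $\langle\bB u,\bB v\rangle=u'\bB v$ are the entries of $\bR_1\bB\bR_2$ in these bases. So \eqref{eq:bal} is equivalent to the following statement:
\begin{equation}\label{eq:vec}
\begin{gathered}
\text{the vectors $\bB v$, for $v\in E$, are mutually orthogonal,}\\
\text{and $\|\bB v\|^2=\lambda_{\bB\bR}$ for $v\in E_\bR$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:main}
Let $\cR$ be structure balanced in relation to a structure $\cB$ on $V_\Omega$.
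\begin{enumerate}
\item[(i)] If $\bC=\bB_1+\dots+\bB_k$ is a sum of distinct members of $\cB$, then $\cR$ is balanced for $\bC$, with $\lambda_{\bC\bR}=\sum_i\lambda_{\bB_i\bR}$.
\item[(ii)] The pieces of each $\bB$ in $\cB$ are mutually orthogonal projectors with sum $\bB$. Hence $\cB\tri\cR$ is a structure on $V_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $\bB v$, for $\bB\in\cB$ and $v\in E$, are mutually orthogonal: by \eqref{eq:vec} when $\bB$ is the same, and by the orthogonality of $\cB$ when it is not.

(i) \emph{Add them.} The vectors $\bC v=\bB_1v+\dots+\bB_kv$ are sums of disjoint parts of this family. So they are mutually orthogonal, and $\|\bC v\|^2=\sum_i\|\bB_iv\|^2$ by Pythagoras' theorem. This is \eqref{eq:vec} for $\bC$.

(ii) \emph{Normalize them.} Fix $\bB$, scale the nonzero vectors $\bB v$ to unit length, and extend them to an orthonormal basis of $\im\bB$. The projector onto the span of orthonormal vectors $w$ is $\sum ww'$. So, when $\lambda_{\bB\bR}\ne0$, the basis vectors that come from $E_\bR$ give
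\[
\sum_{v\in E_\bR}\frac{(\bB v)(\bB v)'}{\lambda_{\bB\bR}}
=\lambda_{\bB\bR}^{-1}\bB\bR\bB=\bB\tri\bR .
\]
The whole basis gives $\bB$, so the vectors added in the extension give $\bB\vdash\cR$. Thus the pieces are the projectors belonging to a partition of an orthonormal basis of $\im\bB$.
\end{proof}

\begin{theorem}[Brien and Bailey {\cite[Theorem 2.1]{BB10}}]\label{t:main}
Suppose that $\cQ$ is structure balanced in relation to $\cP$, and that $\cR$ is structure balanced in relation to $\cP\tri\cQ$. Then the following hold.
\begin{enumerate}
\item[(a)] $\cR$ is structure balanced in relation to $\cP$, and
\[
\lambda_{\bP\bR}=\lambda_{\bP\vdash\cQ,\bR}+{\sum_{\bQ\in\cQ}}'\,\lambda_{\bP\tri\bQ,\bR}.
\]
\item[(b)] $(\cP\tri\cQ)\tri\cR$ is an orthogonal decomposition of $V_\Omega$. As $\bP$, $\bQ$ and $\bR$ range over $\cP$, $\cQ$ and $\cR$, its members are
\[
\begin{array}{ll}
(\bP\tri\bQ)\tri\bR &\text{for }\lambda_{\bP\bQ}\ne0\text{ and }\lambda_{\bP\tri\bQ,\bR}\ne0,\\
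(\bP\tri\bQ)\vdash\cR &\text{for }\lambda_{\bP\bQ}\ne0,\\
(\bP\vdash\cQ)\tri\bR &\text{for }\lambda_{\bP\vdash\cQ,\bR}\ne0,\\
(\bP\vdash\cQ)\vdash\cR. &
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:main}(ii) for the pair $\cP$, $\cQ$, the set $\cB=\cP\tri\cQ$ is a structure on $V_\Omega$, and each $\bP$ is the sum of its pieces $\bP\tri\bQ$ and $\bP\vdash\cQ$. Now apply the lemma to $\cB$ and $\cR$. Part (i) with $\bC=\bP$ is (a). Part (ii) is (b), since the matrices listed there are the pieces of $\bP\tri\bQ$ and of $\bP\vdash\cQ$.
\end{proof}

The basis also displays the degrees of freedom and the residual subspaces.

\begin{corollary}\label{c:df}
In Lemma~\ref{l:main}, each $\bB\tri\bR$ has the same rank as $\bR$, and $\im(\bB\vdash\cR)=\im\bB\cap V_\Gamma^\perp$. Hence, in Theorem~\ref{t:main}, $(\bP\vdash\cQ)\vdash\cR$ projects onto $\im\bP\cap(V_\Upsilon+V_\Gamma)^\perp$.
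\end{corollary}

\begin{proof}
The part of the basis belonging to $\bB\tri\bR$ has $|E_\bR|$ members. The added vectors span the space of those $w$ in $\im\bB$ that are orthogonal to every $\bB v$, and $\langle w,\bB v\rangle=\langle w,v\rangle$ for $w$ in $\im\bB$. Using this twice gives the last claim.
\end{proof}

\begin{example}[Viruses superimposed on rootstocks]\label{e:cherry}
In Example~1 of \cite{BB10}, each of three blocks of ten trees contains each of ten rootstocks once. This splits the $27$ degrees of freedom within blocks into $9$ for Rootstocks and $18$ for a Residual. Five viruses are then allocated so that each occurs twice per block, and each set of three viruses occurs on exactly one rootstock.

Let $u$ and $v$ be virus contrasts, taking the values $\sigma_i$ and $\tau_i$ on the trees with virus $i$, where $\sum\sigma_i=\sum\tau_i=0$. Both are orthogonal to blocks, and $\langle u,v\rangle=6\sum\sigma_i\tau_i$. Let $\bQ$ be the projector for Rootstocks. Every virus meets six rootstocks, and every pair of viruses shares three, so
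\[
\langle\bQ u,\bQ v\rangle
=\tfrac13\Bigl(6\sum_i\sigma_i\tau_i+3\sum_{i\ne j}\sigma_i\tau_j\Bigr)
=\sum_i\sigma_i\tau_i=\tfrac16\langle u,v\rangle .
\]
Four orthonormal virus contrasts therefore project to four orthogonal vectors of squared length $1/6$ in Rootstocks. By subtraction, they project to four orthogonal vectors of squared length $5/6$ in the Residual. Adding the projections gives the efficiency factor $1$ within blocks. Extending the two sets to bases takes $5$ and $14$ further vectors. This recovers the decomposition found in \cite{BB10}, shown in Table~\ref{tab:cherry}.
\end{example}

\begin{table}[ht]
\centering
\caption{Decomposition table for Example~\ref{e:cherry}}\label{tab:cherry}
\begin{tabular}{lr|lr|clr}
\hline
\multicolumn{2}{c|}{trees tier}&\multicolumn{2}{c|}{rootstocks tier}&\multicolumn{3}{c}{treatments tier}\\
source&d.f.&source&d.f.&eff.&source&d.f.\\ \hline
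Mean&1&Mean&1&&Mean&1\\ \hline
Blocks&2&&&&&\\ \hline
Trees[Blocks]&27&Rootstocks&9&$1/6$&Viruses&4\\
&&&&&Residual&5\\ \cline{3-7}
&&Residual&18&$5/6$&Viruses&4\\
&&&&&Residual&14\\ \hline
\end{tabular}
\end{table}

\section{Independent or coincident randomizations}\label{s:coin}

In this section, $\cQ$ and $\cR$ are each structure balanced in relation to $\cP$. Say that $\cQ$ \emph{leaves $\bP$ whole} if $\bP\in\cP\tri\cQ$. By Lemma~\ref{l:main}(ii), this happens if $\bP\bI_\cQ=\zero$, if $\bP\tri\bQ=\bP$ for some $\bQ$, or if $\bP$ has rank one.

\begin{theorem}[Brien and Bailey {\cite[Theorem 3.1]{BB10}}]
Suppose that $\bP\tri\bQ=\bP$ whenever $\bP\bQ\ne\zero$ and $\bP\bI_\cR\ne\zero$. Then $\cR$ is structure balanced in relation to $\cP\tri\cQ$, with $\lambda_{\bB\bR}=\lambda_{\bP\bR}$ for every piece $\bB$ of $\bP$ in $\cP\tri\cQ$. In $(\cP\tri\cQ)\tri\cR$, each $\bP$ is split as in $\cP\tri\cR$ if $\bP\bI_\cR\ne\zero$, and as in $\cP\tri\cQ$ otherwise.
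\end{theorem}

\begin{proof}
If $\bP\bI_\cR\ne\zero$, then $\cQ$ leaves $\bP$ whole, so only $\cR$ splits it. If $\bP\bI_\cR=\zero$, then $\bB v=\bB\bP v=0$ for every piece $\bB$ of $\bP$ and every $v$ in $E$. So \eqref{eq:vec} holds with $\lambda_{\bB\bR}=0=\lambda_{\bP\bR}$, and $\cR$ leaves $\bB$ whole.
\end{proof}

Two structures are \emph{compatible} if every member of one commutes with every member of the other.

\begin{theorem}\label{t:compat}
Suppose that, for each $\bP$ in $\cP$, either $\bI_\cQ\bP\bI_\cR=\zero$ or one of $\cQ$ and $\cR$ leaves $\bP$ whole. Then $\cP\tri\cQ$ and $\cP\tri\cR$ are compatible.
\end{theorem}

\begin{proof}
Pieces of different members of $\cP$ have product zero. So it is enough to find, for each $\bP$, one orthonormal basis of $\im\bP$ in which both sets of pieces are diagonal. If one structure leaves $\bP$ whole, use the basis built for the other in the proof of Lemma~\ref{l:main}. If $\bI_\cQ\bP\bI_\cR=\zero$, then $\bP V_\Upsilon$ is orthogonal to $\bP V_\Gamma$. The normalized projections for $\cQ$ and for $\cR$ then together form an orthonormal set, and any extension of it to a basis serves for both.
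\end{proof}

This contains Theorem~3.2 of \cite{BB10}, which has two alternative hypotheses. The first is that $\bI_\cQ\bP\bI_\cR=\zero$ for every $\bP$ other than the projector for the Mean, which has rank one. The second is that $\bP\tri\bQ=\bP$ or $\bP\tri\bR=\bP$ whenever $\bP\bQ$ and $\bP\bR$ are both nonzero. Under the second, if $\bI_\cQ\bP\bI_\cR\ne\zero$ then some $\bQ\bP\bR$ is nonzero, and so $\cQ$ or $\cR$ leaves $\bP$ whole.

\section{Experiments with four or more tiers}\label{s:four}

Lemma~\ref{l:main} makes no reference to the origin of $\cB$. It therefore also justifies the recursive procedure outlined in \cite[Section~6]{BB10}.

\begin{corollary}
Put $\cD_0=\cP$. For $k=1,\dots,m$, let $\cQ_k$ be a structure on a subspace of $V_\Omega$ that is structure balanced in relation to $\cD_{k-1}$, and put $\cD_k=\cD_{k-1}\tri\cQ_k$. Then every $\cD_k$ is a structure on $V_\Omega$, and $\cQ_k$ is structure balanced in relation to $\cD_j$ for all $j<k$. For $\bC\in\cD_j$ and $\bQ\in\cQ_k$, the efficiency factor $\lambda_{\bC\bQ}$ is the sum of $\lambda_{\bB\bQ}$ over those $\bB$ in $\cD_{k-1}$ with $\im\bB\le\im\bC$.
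\end{corollary}

\begin{proof}
By Lemma~\ref{l:main}(ii) and induction, every $\cD_k$ is a structure, and each member of $\cD_j$ is a sum of members of $\cD_{k-1}$. Apply Lemma~\ref{l:main}(i).
\end{proof}

\section{Discussion}\label{s:disc}

The outline of the proof of Theorem~\ref{t:main}, which is to sum over the pieces of $\bP$ for (a) and to refine twice for (b), is that of Brien and Bailey. Their proof, the only earlier one known to us, is already brief on the page. It imports three facts from \cite{BB09}: each $\lambda_{\bB\bR}^{-1}\bB\bR\bB$ is a projector, these projectors are mutually orthogonal, and what remains of $\bB$ is a projector orthogonal to them all. It then expands the four kinds of matrix in (b) one at a time.

The simplification claimed here concerns this complete argument. The three facts are not quoted and need no separate verification, because they hold for any partition of an orthonormal basis. The four kinds of matrix are handled together, and parts (a) and (b) come from the same family of vectors. Beyond the definitions, the only tools are Pythagoras' theorem and the extension of an orthonormal set to a basis. For compatibility, the choice of a common basis replaces the lemma in \cite{BB10} on the symmetry of $\bP\bQ\bP\bR\bP$.

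\end{document}
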